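\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb N}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Rr}{\mathcal R}
\newcommand{\oo}{\mathsf o}
\newcommand{\nd}{\mathsf{nd}}
\newcommand{\la}{\mathsf a}
\newcommand{\lc}{\mathsf c}
\newcommand{\lend}{\mathsf e}
\newcommand{\BT}{\mathsf{BT}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\side}{\mathit{side}}
\newcommand{\code}{\mathit{code}}
\newcommand{\init}{\mathsf{init}}
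\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\allowdisplaybreaks

\title{Unambiguity, Safe Schemes, and Equivalence Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that language equivalence is undecidable for unambiguous safe recursion schemes of order two, and for unambiguous indexed grammars.
We then apply the same method one order lower. Multiplicity equivalence is undecidable for context-free tree grammars, and so is the question whether two unambiguous context-free tree grammars generate equally many trees of every size.

A scheme that recognizes a language of finite words or trees is unambiguous if no word or tree has two derivations.
Equivalence of such schemes is decidable at order zero and is a long-standing open problem at order one.
Undecidability was known at order four.
\end{abstract}

\section{Introduction}

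Recursion schemes are finite, simply typed programs that build trees.
When equipped with nondeterministic choice, they recognize languages of finite trees or words, and they form a hierarchy according to the order of their types~\cite{Damm}.
Order zero gives the regular languages.
Order one gives the context-free languages of words and of trees~\cite{ES}.
Over words, order two gives the indexed languages~\cite{Aho}.

Many properties of a single scheme are decidable at every order.
Ong's theorem~\cite{Ong} covers those definable in monadic second-order logic (MSO).
For safe schemes, Barozzini, Clemente, Colcombet, and Parys~\cite{BCCP} extend it to boundedness properties given by alternating B-automata, and they compute downward closures of the recognized tree languages.
Hence two safe schemes can be compared up to downward closure.
This paper concerns exact comparison.
It is undecidable for arbitrary context-free grammars, so the question is which restrictions on nondeterminism make it decidable, and up to which order.

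\paragraph{Equivalence problems I: Determinism.}
At order one, equality of the trees generated by two deterministic schemes is decidable, by S\'enizergues' theorem on deterministic pushdown automata~\cite{Sen}.
The higher-order problem remained open until Xiao and Sun~\cite{XS} recently proved it undecidable for safe schemes of order four.
Their proof adapts an argument of Boiret, Pi\'orkowski, and Schmude~\cite{BPS} for register automata with polynomial substitution.
At order two, Broadbent and G\"oller~\cite{BG} prove that bisimilarity of nondeterministic pushdown systems is undecidable.

\paragraph{Equivalence problems II: Unambiguity and multiplicities.}
A weaker restriction than determinism is \emph{unambiguity}, which asks that every word or tree have at most one derivation.
Equivalence of unambiguous schemes is a special case of \emph{multiplicity equivalence}, which asks whether every word or tree has the same number of derivations in two given schemes.
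Both problems are decidable at order zero~\cite{Seidl}.
For context-free word grammars, both are well-known open problems~\cite{BCNSW,Makarov}.
The usual undecidability proofs do not apply to them, since those proofs guess one of the many errors in an incorrect computation and thus produce ambiguous grammars.
On the positive side, one can decide whether two unambiguous context-free grammars generate the same number of words of each length, because their generating functions are algebraic~\cite{SS,BCNSW}.
Adams, Freden, and Mishna~\cite{AFM} develop generating-function methods for unambiguous indexed grammars.

The theorem of Xiao and Sun, applied to languages of branches, shows that equivalence of unambiguous schemes is undecidable at order four.
Two further negative results involve weights.
Honkala~\cite{Honkala} shows that equivalence is undecidable for Lindenmayerian algebraic series, and Kobayashi, Dal Lago, and Grellois~\cite{KDG} show that almost-sure termination is undecidable for probabilistic schemes of order two.
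We know of no earlier undecidability result for equivalence of unambiguous indexed grammars, or for multiplicity equivalence of context-free tree grammars.

\paragraph{Contributions.}
Our main result is that language equivalence is undecidable for unambiguous safe schemes of order two (Theorem~\ref{thm:main}).
It holds for languages of words over two letters, and also for unambiguous indexed grammars.
Consequently, order one is the only order at which decidability of equivalence of unambiguous schemes remains unknown.
We do not settle that case.

Our second result is that multiplicity equivalence is undecidable for schemes of order one (Theorem~\ref{thm:mult}).
Since the problem is decidable at order zero, this determines its exact frontier for tree languages.
The proof needs letters of rank greater than one, so it leaves the problem for context-free word grammars open.

Our third result concerns counting (Theorem~\ref{thm:count}).
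Equality of generating functions, which is decidable for unambiguous context-free word grammars, is undecidable both for unambiguous context-free tree grammars and for unambiguous indexed grammars.

All three results come from one reduction.
Two schemes simulate a counter machine, with resets in place of zero tests and with a budget of $j$ increments.
The simulation is faithful if no counter becomes negative, the budget is respected, and at least $j$ decrements are performed.
We make the schemes agree whenever one of these conditions fails.
For the first two conditions, a failure lets the two schemes pass to the same state.
The third condition needs a different mechanism, since $j$ is chosen before the number $d$ of decrements is known.
The schemes secretly guess $j$ bits at the start, and they differ only in the parity that they require of these bits.
At the end they output a number that determines every bit except the one at position $d$.
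If $d<j$, then the parity cannot be observed.
In all cases the output and the required parity together determine the guess, and this gives unambiguity.

Several ingredients are borrowed.
Budgets are a standard tool for lossy counter machines~\cite{Mayr}, and Schmitz and Zetzsche~\cite{SZ} obtain undecidability from resets combined with a stack.
Benedikt, Duff, Sharad, and Worrell~\cite{BDSW} simulate reset counters in an equivalence problem by multiplying nonzero tests.
Passing to a common state is a form of Defender's forcing~\cite{JS}.
The hidden parity plays the role of the polynomial $\prod_i(X-i)$ in~\cite{BPS,XS}, and the underlying sets are a version of the classical construction of two point sets with equal projections in prescribed directions~\cite{Lorentz}.
Our contribution is to realize this product, without evaluating it, as the difference of two unambiguous languages of order two.

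\paragraph{Outline.}
Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:budget} contains the part of the reduction shared by all results.
Sections~\ref{sec:two}, \ref{sec:one}, and~\ref{sec:count} prove the three theorems.
Section~\ref{sec:concl} lists the cases that remain open.
The appendix contains a routine translation.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Recursion schemes.}
We follow the conventions of~\cite{BCCP}.
Every ranked alphabet is finite and contains two special letters, $\bot$ of rank $0$ and $\nd$ of rank $2$.
Types are built from the ground type $\oo$ using $\to$.
The order of $\oo$ is $0$, and the order of $\alpha_1\to\dots\to\alpha_k\to\oo$ exceeds by one the largest order of an $\alpha_i$.
A letter of rank $r$ has type $\oo^r\to\oo$.

A \emph{recursion scheme} $\Gg$ has finitely many typed nonterminals, including an initial one of type $\oo$.
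Each nonterminal $X$ has one rule $X\,x_1\dots x_k\to K$, where $K$ is a term of type $\oo$ built by application from letters, nonterminals, and the parameters $x_i$.
The \emph{order} of $\Gg$ is the largest order of a nonterminal.
The scheme is \emph{safe} if, for every subterm $K\,L$ of a right-hand side, all parameters and nonterminals in $L$ have order at least that of $L$.
Schemes of order one are always safe.

Exhaustive rewriting of a closed term $K$ of type $\oo$ produces its possibly infinite \emph{B\"ohm tree} $\BT(K)$, which has $\bot$ wherever no letter ever appears at the head.
We write $\BT(\Gg)$ for the B\"ohm tree of the initial nonterminal.

\paragraph{Languages and multiplicities.}
A \emph{derivation} in a tree $T$ is a finite set of nodes that contains the root, is closed under taking parents, and contains
\begin{itemize}
\item no node labeled by $\bot$,
\item exactly one child of each of its nodes labeled by $\nd$, and
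\item all children of each of its other nodes.
\end{itemize}
Contracting the $\nd$-labeled nodes of a derivation gives a finite tree $U$.
We let $\sem T(U)\in\Nat\cup\{\infty\}$ be the number of derivations that give $U$, and we regard $\sem T$ as a formal sum of finite trees.
With letters acting multilinearly on formal sums, we have
\begin{equation}\label{eq:series}
\sem\bot=0,\qquad
\sem{\nd\,T_1\,T_2}=\sem{T_1}+\sem{T_2},\qquad
\sem{a\,T_1\dots T_r}=a\,\sem{T_1}\dots\sem{T_r}
\end{equation}
for every non-special letter $a$.
For a list of terms we abbreviate $\nd\,K_1\,(\nd\,K_2\,(\cdots(\nd\,K_n\,\bot)\cdots))$ by $\bigoplus_i K_i$.

We put $\sem\Gg=\sem{\BT(\Gg)}$.
The \emph{language} $\Ll(\Gg)$ consists of the trees $U$ with $\sem\Gg(U)>0$.
The scheme is \emph{unambiguous} if $\sem\Gg(U)\le1$ for all $U$.
Two schemes $\Gg,\Hh$ are \emph{multiplicity equivalent} if $\sem\Gg=\sem\Hh$.
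Schemes of order one are the context-free tree grammars under outside-in derivation, with $\nd$ separating alternative productions.
Different occurrences of a parameter make their choices independently.

\begin{fact}\label{fact:upper}
Unambiguity, language equivalence, and multiplicity equivalence of recursion schemes belong to $\Pi^0_1$.
\end{fact}

\begin{proof}
For fixed $U$ and $n$, the existence of $n$ distinct derivations of $U$ is expressible in MSO.
It is decidable whether $\BT(\Gg)$ satisfies a given MSO sentence~\cite{Ong}.
Each of the three properties is therefore a decidable condition quantified over all $U$ and $n$.
\end{proof}

\paragraph{Word languages.}
In a \emph{word scheme} over $\Sigma$, the non-special letters are the letters of $\Sigma$, which have rank $1$, and an end marker $\lend$ of rank $0$.
We identify the tree $a_1\,(\cdots(a_n\,\lend)\cdots)$ with the word $a_1\dots a_n$.
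Derivations are then the finite branches that end in $\lend$.
The empty word is denoted by $1$.

In an \emph{indexed grammar}~\cite{Aho}, every nonterminal of a sentential form carries a stack of indices.
A production $A\to u$ replaces $A$ by $u$.
Each nonterminal of $u$ inherits the stack of $A$, possibly with a specified index pushed on top.
A production $A\theta\to u$ first pops the index $\theta$ and then acts in the same way.
The multiplicity of a word is the number of its derivation trees, and unambiguity is defined as above.

\paragraph{Counter machines.}
A \emph{two-counter machine} $\Mm$ has finitely many states, two of which are designated $q_0$ and $q_f$, and finitely many transitions $(q,\mathit{op},q')$.
Here $\mathit{op}$ is $\inc_i$, $\dec_i$, or $\zero_i$, with $i\in\{1,2\}$.
These operations respectively increment counter $i$, decrement it provided that it is positive, and check that it is zero.
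The machine \emph{halts} if it has a run from $(q_0,0,0)$ to $(q_f,0,0)$.
This property is $\Sigma^0_1$-complete~\cite{Minsky}.

\section{Counter machines with a budget}\label{sec:budget}

Fix a machine $\Mm$.
In this section we restate halting in a form that only needs increments, resets, and comparisons with numbers written in the output.

\paragraph{Witnesses.}
A \emph{path} is a sequence $\pi$ of consecutive transitions from $q_0$ to $q_f$, with no regard to counter values.
Let $I(\pi)$ and $D(\pi)$ be the numbers of increments and decrements in $\pi$.

Given a \emph{budget} $j\in\Nat$, we maintain along $\pi$ six natural numbers $p_0,m_0,p_1,m_1,p_2,m_2$, called \emph{tallies}.
The difference $p_i-m_i$ stands for counter $i$, and counter $0$ is the remaining budget.
Initially $p_0=j$ and the other tallies are $0$.
A transition may \emph{test} a pair of tallies, and then it updates the tallies as follows:
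\begin{center}
\begin{tabular}{c|c|l}
operation & tested pair & update\\\hline
$\inc_i$ & $(p_0,m_0)$ & increment $p_i$ and $m_0$\\
$\dec_i$ & $(p_i,m_i)$ & increment $m_i$\\
$\zero_i$ & none & reset $p_i$ and $m_i$ to $0$
\end{tabular}
\end{center}
Tests do not block, so the tallies are defined for every $j$ and $\pi$.
Let $(p^1,m^1),\dots,(p^r,m^r)$ be the values of the tested pairs, each taken before the corresponding update.
Their number $r=I(\pi)+D(\pi)$ depends only on $\pi$.

The pair $(j,\pi)$ is \emph{admissible} if $p^t\ne m^t$ for all $t$.
It is a \emph{witness} if it is admissible and $D(\pi)\ge j$.

\begin{lemma}\label{lem:witness}
If $(j,\pi)$ is admissible, then $p^t>m^t$ for all $t$, and $D(\pi)\le I(\pi)\le j$.
Moreover, $\Mm$ halts if and only if there is a witness.
\end{lemma}

\begin{proof}
Suppose that $(j,\pi)$ is admissible.
Initially $p_i\ge m_i$ for all $i$.
The tally $m_i$ increases only when $(p_i,m_i)$ is tested, and at that moment $p_i\neq m_i$.
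By induction, $p_i\ge m_i$ holds throughout, and it holds strictly for the tested pair.
At the end $p_0-m_0=j-I(\pi)$, so $I(\pi)\le j$.

The sum $(p_1-m_1)+(p_2-m_2)$ starts at $0$.
It grows by one at each increment and drops by one at each decrement.
At a transition $\zero_i$ it drops by the erased value $p_i-m_i$.
Hence $I(\pi)-D(\pi)$ is the sum of all erased values and of the final values of counters $1$ and $2$.
All these numbers are nonnegative, so $D(\pi)\le I(\pi)$.

If in addition $D(\pi)\ge j$, then $D(\pi)=I(\pi)$, and all these numbers are zero.
Thus every zero test along $\pi$ is correct and both counters end at zero, so $\pi$ is a halting run.

Conversely, let $\pi$ be a halting run and put $j=I(\pi)$.
Then $D(\pi)=j$.
The remaining budget is positive before each increment, and the decremented counter is positive before each decrement.
So $(j,\pi)$ is a witness.
\end{proof}

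\begin{example}
A path with operations $\inc_1,\dec_1$ and budget $1$ is a witness.
A path with operations $\inc_1,\zero_1$ and budget $1$ is admissible, although its zero test is incorrect.
It is not a witness, because the erased unit is never decremented.
\end{example}

\paragraph{Challenges and sides.}
A scheme cannot check that two tallies differ.
It can, however, output an arbitrary number and compare that number with one tally.

A \emph{challenge} for $\pi$ is a tuple $\bar k=(k_1,\dots,k_r)\in\Nat^r$.
Given $j$, $\pi$, $\bar k$, and an initial \emph{side} $s_0=s\in\{0,1\}$, we define $s_1,\dots,s_r$ as follows.
The \emph{threshold} of the $t$-th test is $p^t$ if $s_{t-1}=0$, and $m^t$ if $s_{t-1}=1$.
We put $s_t=0$ if $k_t$ is smaller than the threshold, and $s_t=1$ otherwise.
The final side $s_r$ is denoted by $\side_s(j,\pi,\bar k)$.

The challenge is \emph{separating} for $(j,\pi)$ if $m^t\le k_t<p^t$ for all $t$.

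\begin{lemma}\label{lem:sides}
A separating challenge for $(j,\pi)$ exists if and only if $(j,\pi)$ is admissible.
If $\bar k$ is separating, then $\side_s(j,\pi,\bar k)=s$ for both values of $s$.
Otherwise, $\side_0(j,\pi,\bar k)=\side_1(j,\pi,\bar k)$.
\end{lemma}

\begin{proof}
A separating challenge exists exactly when $p^t>m^t$ for all $t$.
By Lemma~\ref{lem:witness}, this is equivalent to admissibility.

Consider the map $s_{t-1}\mapsto s_t$ on $\{0,1\}$.
It is the identity if $m^t\le k_t<p^t$, the transposition if $p^t\le k_t<m^t$, and a constant otherwise.
For a separating challenge, all these maps are identities.

Suppose that $\bar k$ is not separating, so that one of the maps is not the identity.
If $(j,\pi)$ is admissible, then no map is a transposition, and so one of them is constant.
If $(j,\pi)$ is not admissible, then $p^t=m^t$ for some $t$, and the $t$-th map is constant.
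In both cases the composition of all the maps is constant.
\end{proof}

Our two schemes will differ only in their initial side.
By Lemma~\ref{lem:sides}, they can disagree only on admissible pairs.
It remains to make the final side invisible when $D(\pi)<j$, and visible when $D(\pi)\geq j$.

\section{Equivalence of unambiguous schemes of order two}\label{sec:two}

This section proves our main result.

\begin{theorem}\label{thm:main}
From a two-counter machine $\Mm$ one can compute two unambiguous safe word schemes of order two, over a two-letter alphabet, that have the same language if and only if $\Mm$ does not halt.
One can also compute two unambiguous indexed grammars with this property.
Hence language equivalence is undecidable for both classes.
\end{theorem}

With Fact~\ref{fact:upper}, this shows that the problem for schemes is $\Pi^0_1$-complete.
The reduction only produces unambiguous inputs, so the hardness does not come from recognizing unambiguity.
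It also follows that the length of a shortest word distinguishing two such schemes has no computable bound.

We first introduce a notation for the grammars that we need, and then the arithmetic that hides a parity.
The construction itself is in Section~\ref{sec:construction}.

\subsection{Register grammars}

A \emph{register grammar} $\Rr$ over $\Sigma$ has a finite set of states, including an initial one, a finite set $R$ of registers, and finitely many rules of the forms
\[
q\to u\ q'[\theta]\qquad\text{and}\qquad q\to u .
\]
Here $q,q'$ are states and $u\in(\Sigma\cup R)^*$.
The \emph{update} $\theta$ assigns to each register a finite sum of distinct words over $\Sigma\cup R$.
In addition, $\Rr$ has an initial valuation $\iota$, which assigns to each register a finite sum of distinct words over $\Sigma$.

A \emph{valuation} $\nu$ assigns to each register a finite sum of words over $\Sigma$, with coefficients in $\Nat$.
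It extends to sums of words over $\Sigma\cup R$ by fixing the letters and preserving sums and products.
A rule applied in valuation $\nu$ \emph{outputs} $\nu(u)$.
A rule of the first form then passes to the state $q'$ and the valuation $r\mapsto\nu(\theta(r))$.

A \emph{computation} is a sequence of consecutive rules that starts in the initial state with valuation $\iota$ and ends with a rule of the second form.
Its \emph{value} is the product of its outputs, from left to right.
We write $\sem\Rr$ for the sum of the values of all computations.

Updates are written as simultaneous assignments, and registers that are not mentioned keep their values.
The identity update is omitted.

\begin{lemma}\label{lem:translate}
From a register grammar $\Rr$ one can compute a safe word scheme of order at most two, and an indexed grammar, in both of which every word has the same multiplicity as in $\sem\Rr$.
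\end{lemma}

In the scheme, registers become parameters of type $\oo\to\oo$.
In the indexed grammar, the stack records the updates performed so far.
The details are in Appendix~\ref{app}.

\subsection{Hiding a parity}

For $y=(y_0,\dots,y_{j-1})\in\{0,1\}^j$, let $|y|$ be the number of ones in $y$.
For $d\in\Nat$ define
\begin{equation}\label{eq:ell}
\ell(y,d)=\sum_{i=0}^{j-1}4^i\,\bigl(y_i\,d+(1-y_i)\,i\bigr).
\end{equation}
Thus the bit $y_i$ chooses whether $d$ or $i$ is added with weight $4^i$.
For $b\in\{0,1\}$ let
\[
N_b(j,d)=\bigl\{\ell(y,d)\;\bigm|\;y\in\{0,1\}^j,\ |y|\equiv b\!\!\pmod 2\bigr\}.
\]

\begin{lemma}\label{lem:parity}
Let $j,d\in\Nat$.
\begin{enumerate}
\item The map $y\mapsto\ell(y,d)$ is injective on the vectors of each parity.
\item If $d<j$, then $N_0(j,d)=N_1(j,d)$.
\item If $d\ge j$, then $N_0(j,d)$ is nonempty and disjoint from $N_1(j,d)$.
\end{enumerate}
\end{lemma}

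\begin{proof}
We claim that $\ell(y,d)=\ell(y',d)$ if and only if $y$ and $y'$ agree at all positions other than $d$.
We have
\[
\ell(y,d)-\ell(y',d)=\sum_{h=0}^{j-1}(y_h-y'_h)\,4^h\,(d-h).
\]
The term with $h=d$, if present, is zero.
This gives one implication.

For the other, let $i$ be the largest position different from $d$ at which $y$ and $y'$ differ.
All terms with $h>i$ vanish, and the term with $h=i$ has absolute value $4^i|d-i|$.
Since $|d-i|\ge1$, for $h<i$ we have
\[
|d-h|\le|d-i|+(i-h)\le(1+i-h)\,|d-i| .
\]
The terms with $h<i$ therefore contribute at most
\[
4^i|d-i|\sum_{t\ge1}(1+t)\,4^{-t}=\tfrac79\cdot 4^i|d-i|
\]
in absolute value.
The whole sum is nonzero, which proves the claim.

Two distinct vectors that agree outside position $d$ have opposite parities.
This gives Item~1.
If $d<j$, then flipping bit $d$ changes the parity and preserves $\ell$, which gives Item~2.
If $d\ge j$, then the claim says that $\ell(\cdot,d)$ is injective on all of $\{0,1\}^j$.
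Since the zero vector is even, Item~3 follows.
\end{proof}

\begin{example}
For $j=2$ we have $N_0(2,d)=\{4,\,5d\}$ and $N_1(2,d)=\{d+4,\,4d\}$.
Both sets equal $\{0,4\}$ for $d=0$, and both equal $\{4,5\}$ for $d=1$.
For $d=2$ they are $\{4,10\}$ and $\{6,8\}$.
\end{example}

The function $\ell$ is useful because it is affine in $d$:
\begin{equation}\label{eq:affine}
\ell(y,d)=\alpha(y)\,d+\beta(y),\qquad\text{where}\quad
\alpha(y)=\sum_{i:\,y_i=1}4^i
\quad\text{and}\quad
\beta(y)=\sum_{i:\,y_i=0}i\,4^i .
\end{equation}
A grammar can compute $\alpha(y)$ and $\beta(y)$ while guessing $y$.
Afterwards it can add $\alpha(y)$ at every decrement, without ever returning to the individual bits.

\subsection{The two grammars}\label{sec:construction}

Let $\Sigma$ consist of the transitions of $\Mm$ and three further letters $\la,\lc,\#$.
For a path $\pi$ and a challenge $\bar k$, let $\code(\pi,\bar k)$ be the word obtained from $\pi$ by inserting $\la^{k_t}$ right after the transition that performs the $t$-th test, for each $t$.
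Put
\[
w(j,\pi,\bar k,n)=\lc^j\ \code(\pi,\bar k)\ \#\ \la^n .
\]
This word determines $j$, $\pi$, $\bar k$, and $n$.

\begin{lemma}\label{lem:grammars}
One can compute register grammars $\Rr_0,\Rr_1$ such that, for $s\in\{0,1\}$,
\begin{equation}\label{eq:spec}
\sem{\Rr_s}=\sum_{j,\pi,\bar k}\ \ \sum_{\substack{y\in\{0,1\}^j\\ |y|\equiv\side_s(j,\pi,\bar k)\ (\mathrm{mod}\ 2)}}
w\bigl(j,\pi,\bar k,\ell(y,D(\pi))\bigr),
\end{equation}
where $j$ ranges over $\Nat$, $\pi$ over paths, and $\bar k$ over challenges for $\pi$.
\end{lemma}

We derive the theorem first, and give the grammars afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:spec} and Item~1 of Lemma~\ref{lem:parity}, the word $w(j,\pi,\bar k,n)$ has multiplicity $1$ in $\sem{\Rr_s}$ if
\[
n\in N_{\side_s(j,\pi,\bar k)}\bigl(j,D(\pi)\bigr),
\]
and multiplicity $0$ otherwise.
Words of any other form have multiplicity $0$.
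So all multiplicities are at most $1$, whether or not $\Mm$ halts.

Suppose that $\Mm$ does not halt, and fix $j,\pi,\bar k$.
If $\bar k$ is not separating, then the two final sides coincide by Lemma~\ref{lem:sides}.
If $\bar k$ is separating, then $(j,\pi)$ is admissible, but it is not a witness by Lemma~\ref{lem:witness}.
Hence $D(\pi)<j$, and $N_0(j,D(\pi))=N_1(j,D(\pi))$ by Lemma~\ref{lem:parity}.
In both cases $\Rr_0$ and $\Rr_1$ produce $w(j,\pi,\bar k,n)$ for the same values of $n$.
Thus $\sem{\Rr_0}=\sem{\Rr_1}$.

Suppose that $\Mm$ halts.
Take a witness $(j,\pi)$ and a separating challenge $\bar k$, so that $\side_s(j,\pi,\bar k)=s$.
Since $D(\pi)\geq j$, Lemma~\ref{lem:parity} gives a number $n\in N_0(j,D(\pi))\setminus N_1(j,D(\pi))$.
The word $w(j,\pi,\bar k,n)$ is produced by $\Rr_0$ and not by $\Rr_1$.

Finally, replace the letters of $\Sigma$ in both grammars by distinct binary words of a common positive length.
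This encodes words injectively, so it preserves multiplicities.
Lemma~\ref{lem:translate} then gives the required schemes and indexed grammars.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grammars}]
The two grammars have the same registers and rules.

\emph{Registers.}
For each tally $z$ there are two registers, $E_z$ and $L_z$.
When $z$ has value $n$, they hold $\la^n$ and $\sum_{k<n}\la^k$, respectively.
This is maintained by implementing
\[
\begin{array}{lcl}
\text{``increment $z$''}&\text{as}& E_z:=\la\,E_z,\quad L_z:=L_z+E_z,\\[2pt]
\text{``reset $z$''}&\text{as}& E_z:=1,\quad L_z:=0 .
\end{array}
\]
There are four more registers $U,V,A,B$.
Initially $E_z=1$ and $L_z=0$ for all $z$, while $U=\la$ and $V=A=B=1$.

\emph{States.}
The states are $(\init,s,b)$, $(q,s,b)$, and $(q,*,b)$, where $q$ is a state of $\Mm$ and $s,b\in\{0,1\}$.
The bit $s$ is the current side, and $b$ is the parity of the bits guessed so far.
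The grammar $\Rr_s$ starts in $(\init,s,0)$.

\emph{Rules for guessing.}
Let $\eta$ be the update that increments $p_0$ and performs $U:=U^4$ and $V:=V^4U^4$.
For all $s,b$ we take the rules
\begin{align}
(\init,s,b)&\to\lc\ (\init,s,b)\,[\eta,\ B:=BV],\tag{G0}\\
(\init,s,b)&\to\lc\ (\init,s,1-b)\,[\eta,\ A:=AU],\tag{G1}\\
(\init,s,b)&\to(q_0,s,b).\tag{G2}
\end{align}

\emph{Rules for the path.}
For a transition $\delta=(q,\mathit{op},q')$, let $\theta_\delta$ update the tallies as in Section~\ref{sec:budget}.
If $\mathit{op}$ is a decrement, then $\theta_\delta$ also performs $B:=BA$.
If $\delta$ tests nothing, we take, for all $s,b$,
\begin{align}
(q,s,b)&\to\delta\ (q',s,b)\,[\theta_\delta].\tag{P0}
\end{align}
If $\delta$ tests $(p_i,m_i)$, we take the following rules for all $s,b$, where $z=p_i$ for $s=0$ and $z=m_i$ for $s=1$:
\begin{align}
(q,s,b)&\to\delta\,L_z\ (q',0,b)\,[\theta_\delta],\tag{P1}\\
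(q,s,b)&\to\delta\,E_z\ (q',*,b)\,[\theta_\delta].\tag{P2}
\end{align}
For all $q$ and $b$ we add
\begin{align}
(q,*,b)&\to\la\ (q,*,b), & (q,*,b)&\to(q,1,b).\tag{P3}
\end{align}

\emph{Final rules.}
These are the only rules of the second form.
They require the side to equal the parity:
\begin{align}
(q_f,b,b)&\to\#\,B\qquad\text{for }b\in\{0,1\}.\tag{F}
\end{align}

\emph{Correctness.}
A computation begins with $j$ applications of (G0) and (G1), for some $j$, followed by (G2).
Such beginnings correspond bijectively to vectors $y\in\{0,1\}^j$, where $y_i=1$ if application number $i$, counted from $0$, uses (G1).
Just before application number $i$ we have $U=\la^{4^i}$ and $V=\la^{i4^i}$, because $(i+1)4^{i+1}=4\,(i4^i+4^i)$.
Hence this phase outputs $\lc^j$ and ends with
\[
p_0=j,\qquad b\equiv|y|\!\!\pmod 2,\qquad A=\la^{\alpha(y)},\qquad B=\la^{\beta(y)} .
\]

The computation then follows a path $\pi$ and maintains its tallies.
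Consider a test whose threshold on the current side is $n$.
After the letter $\delta$, rule (P1) outputs every $\la^k$ with $k<n$ exactly once, and continues on side $0$.
Rules (P2) and (P3) output every $\la^k$ with $k\ge n$ exactly once, and continue on side $1$.
Therefore, for fixed $y$ and $\pi$, every word $\code(\pi,\bar k)$ is output in exactly one way, and the side reached after it is $\side_s(j,\pi,\bar k)$.

At that point $B=\la^{\beta(y)+\alpha(y)D(\pi)}$, which is $\la^{\ell(y,D(\pi))}$ by~\eqref{eq:affine}.
Rule (F) applies exactly when the final side is the parity of $y$.
Summing over $j$, $y$, $\pi$, and $\bar k$ gives~\eqref{eq:spec}.
\end{proof}

\section{Multiplicity equivalence at order one}\label{sec:one}

The update $B:=BA$ concatenates two registers.
This is not possible at order one, where parameters are trees.
A parameter of type $\oo$ can, however, contain choices, and its copies resolve them independently.
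We use this to hide a parity in a second way, at the price of ambiguity.

\begin{theorem}\label{thm:mult}
From a two-counter machine $\Mm$ one can compute schemes $\Gg_0,\Gg_1$ of order one, with all multiplicities finite, such that
\begin{enumerate}
\item $\sem{\Gg_0}(T)-\sem{\Gg_1}(T)\in\{0,1\}$ for every finite tree $T$, and
\item $\sem{\Gg_0}=\sem{\Gg_1}$ if and only if $\Mm$ does not halt.
\end{enumerate}
Hence multiplicity equivalence of context-free tree grammars is $\Pi^0_1$-complete.
\end{theorem}

\paragraph{Sampling a secret set.}
Write $[j]=\{0,\dots,j-1\}$.
The secret is now a set $S\subseteq[j]$, and every decrement reveals one arbitrary element of $S$.
For a finite tuple $\bar n$ of natural numbers and $b\in\{0,1\}$, let $h_b(j,\bar n)$ be the number of sets $S\subseteq[j]$ that contain all entries of $\bar n$ and satisfy $j-|S|\equiv b\pmod2$.

\begin{lemma}\label{lem:sample}
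The difference $h_0(j,\bar n)-h_1(j,\bar n)$ is $1$ if the set of entries of $\bar n$ is exactly $[j]$, and it is $0$ otherwise.
\end{lemma}

\begin{proof}
If some entry lies outside $[j]$, then both numbers are $0$.
If some $i\in[j]$ is not an entry, then adding or removing $i$ is a bijection between the sets counted by $h_0$ and those counted by $h_1$.
In the remaining case the only possible set is $S=[j]$, and it is counted by $h_0$.
\end{proof}

\paragraph{The two schemes.}
We use the letter $\lend$ of rank $0$, the letters $\la,\lc$ of rank $1$, and a letter for each transition of $\Mm$.
A transition has rank $1$ if it is a zero test, rank $2$ if it is an increment, and rank $3$ if it is a decrement.
We write $\underline n$ for the tree consisting of $n$ letters $\la$ above $\lend$.

Consider a budget $j$, a path $\pi$, a challenge $\bar k$, and a tuple $\bar n\in\Nat^{D(\pi)}$.
Let $T(j,\pi,\bar k,\bar n)$ be the tree whose rightmost branch reads $\lc^j\,\pi\,\lend$, and in which
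\begin{itemize}
\item the transition performing the $t$-th test has $\underline{k_t}$ as its first subtree, and
\item the $t$-th decrement has $\underline{n_t}$ as its second subtree.
\end{itemize}
This tree determines $j$, $\pi$, $\bar k$, and $\bar n$.

The schemes have a nonterminal $\mathsf{All}$ of type $\oo$, with the rule $\mathsf{All}\to\nd\,\lend\,(\la\,\mathsf{All})$.
Its series is $\sum_{k\ge0}\underline k$.
The main nonterminals take a tuple $\bar x$ of thirteen parameters of type $\oo$.
These are a parameter $W$ for the secret, and two parameters $L_z,G_z$ for each tally $z$.
We implement
\[
\begin{array}{lcl}
\text{``increment $z$''}&\text{as}& L_z:=\nd\,\lend\,(\la\,L_z),\quad G_z:=\la\,G_z,\\[2pt]
\text{``reset $z$''}&\text{as}& L_z:=\bot,\quad G_z:=\mathsf{All}.
\end{array}
\]
For an update $\theta$, we write $\bar x[\theta]$ for the tuple of terms obtained from $\bar x$ by performing $\theta$.
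Let $\eta$ increment $p_0$, and let $\theta_\delta$ update the tallies as the transition $\delta$ prescribes.

For $s,b\in\{0,1\}$ there is a nonterminal $\mathsf P_{s,b}$.
Its rule rewrites $\mathsf P_{s,b}\,\bar x$ to the $\bigoplus$ of the three terms
\begin{equation}\label{eq:guess}
\lc\,\bigl(\mathsf P_{s,b}\ \bar x[\eta,\,W:=\nd\,\lend\,(\la\,W)]\bigr),\qquad
\lc\,\bigl(\mathsf P_{s,1-b}\ \bar x[\eta,\,W:=\la\,W]\bigr),\qquad
\mathsf N_{q_0,s,b}\ \bar x .
\end{equation}
For each state $q$ of $\Mm$ and all $s,b$ there is a nonterminal $\mathsf N_{q,s,b}$.
Its rule rewrites $\mathsf N_{q,s,b}\,\bar x$ to the $\bigoplus$ of the terms listed below.
Here $\delta=(q,\mathit{op},q')$ ranges over the transitions leaving $q$.
If $\delta$ tests $(p_i,m_i)$, then $z=p_i$ for $s=0$ and $z=m_i$ for $s=1$.
\[
\begin{array}{ll}
\delta\ (\mathsf N_{q',s,b}\,\bar x[\theta_\delta])&\text{if $\mathit{op}$ is a zero test,}\\[3pt]
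\delta\ L_z\ (\mathsf N_{q',0,b}\,\bar x[\theta_\delta])\ \text{ and }\
\delta\ G_z\ (\mathsf N_{q',1,b}\,\bar x[\theta_\delta])&\text{if $\mathit{op}$ is an increment,}\\[3pt]
\delta\ L_z\ W\ (\mathsf N_{q',0,b}\,\bar x[\theta_\delta])\ \text{ and }\
\delta\ G_z\ W\ (\mathsf N_{q',1,b}\,\bar x[\theta_\delta])&\text{if $\mathit{op}$ is a decrement,}\\[3pt]
\lend&\text{if $q=q_f$ and $s=b$.}
\end{array}
\]
The initial nonterminal of $\Gg_s$ rewrites to $\mathsf P_{s,0}$ applied to $W=\bot$ and, for all $z$, to $L_z=\bot$ and $G_z=\mathsf{All}$.
Both schemes have order one.

\begin{lemma}\label{lem:trees}
For all $j,\pi,\bar k,\bar n$ we have
\[
\sem{\Gg_s}\bigl(T(j,\pi,\bar k,\bar n)\bigr)=h_{\side_s(j,\pi,\bar k)}(j,\bar n),
\]
and all other trees have multiplicity $0$.
\end{lemma}

\begin{proof}
By the series of an argument we mean the series of its B\"ohm tree.
By~\eqref{eq:series} and induction on the number of updates, when a tally $z$ has value $n$, the arguments $L_z$ and $G_z$ have the series $\sum_{k<n}\underline k$ and $\sum_{k\ge n}\underline k$.

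A derivation is finite, so it passes through finitely many calls of the nonterminals $\mathsf P_{s,b}$ and $\mathsf N_{q,s,b}$.
It begins with $j$ choices among the first two terms of~\eqref{eq:guess}, for some $j$, and then takes the third term.
Define $S\subseteq[j]$ by putting $j-t\in S$ if the $t$-th choice, for $1\le t\le j$, is the first term.
This is a bijection between sequences of choices and subsets of $[j]$.
After these choices $p_0=j$ and $b\equiv j-|S|\pmod2$.
The argument $W$ has the series $\sum_{i\in S}\underline i$, and it does not change later.

The derivation then follows a path $\pi$.
At a test, each tree $\underline k$ is derived in exactly one way from exactly one of $L_z$ and $G_z$.
This choice updates the side as in Section~\ref{sec:budget}.
At a decrement, the copy of $W$ derives $\underline i$ in exactly one way if $i\in S$, and derives no other tree.
The derivation can end only if the final side equals $b$.

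So only trees of the stated form are derived.
For a fixed $S$, the tree $T(j,\pi,\bar k,\bar n)$ has one derivation if $S$ contains all entries of $\bar n$ and $j-|S|\equiv\side_s(j,\pi,\bar k)\pmod 2$, and it has none otherwise.
Summing over $S$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Multiplicities are finite by Lemma~\ref{lem:trees}.
By Lemmas~\ref{lem:sides}, \ref{lem:sample}, and~\ref{lem:trees}, the difference $\sem{\Gg_0}-\sem{\Gg_1}$ equals $1$ on the trees $T(j,\pi,\bar k,\bar n)$ for which $\bar k$ is separating and the set of entries of $\bar n$ is $[j]$.
It equals $0$ on all other trees.
This gives Item~1.

If such a tree exists, then $(j,\pi)$ is admissible and $D(\pi)\geq j$, so $(j,\pi)$ is a witness.
Conversely, a witness satisfies $D(\pi)=j$ by Lemma~\ref{lem:witness}.
We obtain such a tree from any separating challenge and $\bar n=(0,\dots,j-1)$.
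Item~2 now follows from Lemma~\ref{lem:witness}, and membership in $\Pi^0_1$ is Fact~\ref{fact:upper}.
\end{proof}

\section{Counting words and trees}\label{sec:count}

The \emph{generating function} of a language is the series $\sum_n c_nX^n$, where $c_n$ is the number of its words of length $n$, or of its trees with $n$ nodes.
Two different languages may have the same generating function.
In our constructions this does not happen, because the differences between the two sides cannot cancel.

\begin{theorem}\label{thm:count}
It is undecidable whether the languages of two given devices have the same generating function, when the devices are
\begin{enumerate}
\item unambiguous schemes of order one, or
\item unambiguous safe word schemes of order two, or unambiguous indexed grammars.
\end{enumerate}
\end{theorem}

\begin{proof}
For Item~1, take the schemes $\Gg_0,\Gg_1$ of Section~\ref{sec:one}.
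Replace the letter $\lc$ in the first two terms of~\eqref{eq:guess} by two different letters of rank $1$, and call the results $\Gg_0',\Gg_1'$.
A derived tree now determines the set $S$.
By the proof of Lemma~\ref{lem:trees}, the schemes $\Gg'_s$ are unambiguous.
The relabeling changes neither the derivations nor the sizes of the derived trees.
So the number of trees with $n$ nodes in $\Ll(\Gg_s')$ is the sum of $\sem{\Gg_s}(T)$ over all trees $T$ with $n$ nodes.
By Theorem~\ref{thm:mult}, we have $\sem{\Gg_0}\ge\sem{\Gg_1}$ pointwise, with equality everywhere exactly when $\Mm$ does not halt.
Hence the two generating functions coincide exactly when $\Mm$ does not halt.

For Item~2, take the grammars $\Rr_0,\Rr_1$ of Lemma~\ref{lem:grammars}.
The binary encoding multiplies all lengths by a constant, so we may ignore it.
From~\eqref{eq:ell} we get
\[
\sum_{y\in\{0,1\}^j}(-1)^{|y|}X^{\ell(y,d)}=\prod_{i=0}^{j-1}\bigl(X^{4^i i}-X^{4^i d}\bigr).
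\]
By~\eqref{eq:spec} and Lemma~\ref{lem:sides}, the difference of the two generating functions is therefore
\[
\sum_{j,\pi}\ \sum_{\bar k\text{ separating}}X^{\,j+|\code(\pi,\bar k)|+1}\prod_{i=0}^{j-1}\bigl(X^{4^i i}-X^{4^i D(\pi)}\bigr).
\]
Only finitely many summands contribute to each power of $X$.
A summand with $D(\pi)<j$ is zero, so only witnesses contribute.
For a witness we have $i<D(\pi)$ in every factor, so the summand is a nonzero polynomial whose lowest coefficient is $+1$.
If there is a witness, then the least exponent occurring in any summand has a positive coefficient in the total.
Thus the difference vanishes if and only if $\Mm$ does not halt.
\end{proof}

\section{Conclusions}\label{sec:concl}

Equivalence of unambiguous recursion schemes is undecidable from order two on, and multiplicity equivalence is undecidable from order one on.
Three neighboring problems are beyond our method.

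The first is equivalence of unambiguous schemes of order one, over words or over trees.
Both of our constructions copy their parameters, which a context-free word grammar cannot do.
The construction of Section~\ref{sec:one} does have order one, but it relies on many secret sets being consistent with the same samples.

The second is equivalence of deterministic schemes of order two.
The secret in Section~\ref{sec:two} is guessed at the start and shows only in the last block of the output, so our grammars are not deterministic.
We do not know whether the guess can be avoided.

The third is universality of unambiguous schemes of order two.
For unambiguous context-free grammars, universality is decided by comparing generating functions~\cite{SS,BCNSW}.
Theorem~\ref{thm:count} rules out a general algorithm for such comparisons at order two.
Is the comparison with the single language $\Sigma^*$ nevertheless decidable?

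\appendix
\section{Proof of Lemma~\ref{lem:translate}}\label{app}

Let $\Rr$ have registers $r_1,\dots,r_k$, initial state $q_I$, and initial valuation $\iota$.
We write $v\in\theta(r)$ when the word $v$ is a summand of $\theta(r)$, and likewise for $\iota$.

\subsection{The recursion scheme}

Let $\tau=\oo\to\oo$, and let $\bar f=f_1\dots f_k$ be parameters of type $\tau$.
For a word $v=v_1\dots v_n$ over $\Sigma\cup R$ and a term $K$ of type $\oo$, put
\[
v\langle K\rangle=\hat v_1\,(\cdots(\hat v_n\,K)\cdots),
\]
where $\hat a=a$ for $a\in\Sigma$ and $\hat r_i=f_i$.

The scheme has the following nonterminals:
\begin{itemize}
\item an initial nonterminal $\mathsf S$ of type $\oo$;
\item $\mathsf I_r$ of type $\tau$, for each register $r$;
\item $\mathsf U_{\theta,r}$ of type $\tau^k\to\tau$, for each register $r$ and each update $\theta$ used in $\Rr$;
\item $\mathsf N_q$ of type $\tau^k\to\oo$, for each state $q$.
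\end{itemize}
The rules are
\begin{align*}
\mathsf S&\to\mathsf N_{q_I}\,\mathsf I_{r_1}\dots\mathsf I_{r_k},&
\mathsf I_r\,x&\to\bigoplus_{v\in\iota(r)}v\langle x\rangle,\\
\mathsf N_q\,\bar f&\to\bigoplus_{\rho}K_\rho,&
\mathsf U_{\theta,r}\,\bar f\,x&\to\bigoplus_{v\in\theta(r)}v\langle x\rangle .
\end{align*}
Here $\rho$ ranges over the rules of $\Rr$ with left-hand side $q$, and
\[
K_\rho=
\begin{cases}
u\bigl\langle\mathsf N_{q'}\,(\mathsf U_{\theta,r_1}\,\bar f)\dots(\mathsf U_{\theta,r_k}\,\bar f)\bigr\rangle&\text{if $\rho$ is }q\to u\ q'[\theta],\\[2pt]
u\langle\lend\rangle&\text{if $\rho$ is }q\to u .
\end{cases}
\]
The order is at most two.
The only arguments of positive order are $f_i$, $\mathsf I_r$, and $\mathsf U_{\theta,r}\,\bar f$.
They have order one and contain no parameter or nonterminal of order zero.
So the scheme is safe.

Call \emph{register terms} the closed terms obtained from the nonterminals $\mathsf I_r$ by repeatedly forming $\mathsf U_{\theta,r}\,F_1\dots F_k$.
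The rules for $\mathsf I_r$ and $\mathsf U_{\theta,r}$ are not recursive.
By induction on a register term $F$, the term $F\,x$ rewrites to a finite tree with inner nodes labeled in $\Sigma\cup\{\nd\}$ and leaves labeled by $\bot$ or $x$.
Let $P(F)$ be the sum, over the $x$-leaves of this tree, of the word of letters from $\Sigma$ on the branch to that leaf.

Substituting one such tree for all $x$-leaves of another multiplies these sums, and $\bigoplus$ adds them.
Hence $P(\mathsf I_r)=\iota(r)$.
Moreover, if $P(F_i)=\nu(r_i)$ for all $i$, then
\[
P(\mathsf U_{\theta,r}\,F_1\dots F_k)=\nu(\theta(r)).
\]
Thus the arguments of the calls $\mathsf N_q\,F_1\dots F_k$ represent the valuations along the corresponding sequences of rules.

The B\"ohm tree of such a call, representing a valuation $\nu$, starts with a finite \emph{layer}.
The layer first selects a rule $\rho$ of $q$.
It continues with a finite tree whose branches, apart from those ending in $\bot$, spell the output $\nu(u)$ of $\rho$ with its multiplicities.
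Below each of these branches is either the leaf $\lend$ or the B\"ohm tree of the next call.

Every layer has a node at its root, so a finite branch ending in $\lend$ crosses finitely many layers.
It therefore determines a computation of $\Rr$.
The branches that determine a given computation spell the product of its outputs, which is its value.
Summing over all computations shows that the series of the scheme is $\sem\Rr$.

\subsection{The indexed grammar}

The nonterminals are the states, the registers, and a start symbol.
The indices are $\iota$ and the updates used in $\Rr$.
The productions are as follows.
\begin{itemize}
\item The start symbol rewrites to $q_I$ and pushes $\iota$.
\item A rule $q\to u\ q'[\theta]$ becomes the production $q\to u\,q'$ that pushes $\theta$ on the stack of $q'$ only.
\item A rule $q\to u$ becomes the production $q\to u$.
\item For each index $\theta$, including $\iota$, each register $r$, and each $v\in\theta(r)$, there is a popping production $r\theta\to v$.
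\end{itemize}

Consider a stack $\theta_n\dots\theta_1\iota$, with its top on the left.
Let $\nu_n$ be the valuation obtained from $\iota$ by the updates $\theta_1,\dots,\theta_n$.
By induction on $n$, the yields of the derivation trees from $r$ with this stack sum to $\nu_n(r)$.
Indeed, the first production chooses a word $v\in\theta_n(r)$, and the registers in $v$ are then derived independently with the shorter stack.

A derivation tree from the start symbol consists of a computation of $\Rr$, together with one derivation tree for each occurrence of a register in its outputs.
Each such occurrence carries the stack of the updates performed before it.
So the yields for a fixed computation sum to its value, and the series of the grammar is again $\sem\Rr$.
\qed

\end{document}
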